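\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\Sy}{\mathcal S}
\newcommand{\D}{\mathcal D}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\conv}{conv}

\title[A converse to Grothendieck's inequality]{Grothendieck's inequality and Jordan structure: A characterization of JBW-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Jordan product can be recovered from the sharp form of Grothendieck's inequality. A dual order unit space $A$ is a JBW-algebra if and only if it is regular and, whichever order unit is used to norm $A$, every positive bilinear form on the product of $A$ with an order unit space factors through a Hilbert space with constant one. Regularity consists of two approximation conditions which hold automatically in finite dimension. We assume no homogeneity, self-duality or spectral theory, and we use no classification.
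\end{abstract}

\maketitle

\section{Introduction}

In his \emph{R\'esum\'e} \cite{Gro}, A. Grothendieck showed that every bounded bilinear form on a product of two $C(K)$-spaces is dominated by a product of two pre-Hilbertian seminorms. G. Pisier \cite{Pis} and U. Haagerup \cite{Haa} extended this to C$^*$-algebras. T. Barton and Y. Friedman \cite{BF} observed that the natural seminorms depend only on the Jordan structure, and they stated the inequality for JB$^*$-triples. A gap in their argument was found later (see \cite{PR}), and their statement was finally proved by J. Hamhalter, O. Kalenda, A. Peralta and H. Pfitzner \cite{HKPP}.

In all these results the algebraic structure is given and the inequality is deduced. We ask whether the implication can be reversed. Is Jordan structure \emph{necessary} for Grothendieck's inequality? An inequality with an unspecified constant survives renorming, so the question has to be asked about a sharp form.

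Positive bilinear forms provide such a form. Let $A$ and $B$ be unital JB-algebras, for instance the self-adjoint parts of two unital C$^*$-algebras. Let $V$ be a bilinear form on $A\times B$ which is \emph{positive}, that is, non-negative on pairs of positive elements. If $V(\one,\one)=1$, then
\begin{equation}\label{eq:BF}
|V(x,y)|\le \varphi(x^2)^{\frac12}\,\psi(y^2)^{\frac12},\qquad\text{where }\varphi=V(\cdot,\one),\ \psi=V(\one,\cdot).
\end{equation}
The factors on the right are the Barton--Friedman seminorms, and the constant is one. The existence of such a domination makes sense without a product. We say that an order unit space $A$ satisfies the \emph{sharp Grothendieck inequality} if the following holds.

\begin{quote}
For every order unit $a$ of $A$, every order unit space $(B,b)$ and every positive bilinear form $V$ on $A\times B$, there are pre-Hilbertian seminorms $|\cdot|_1\le\norm{\cdot}_a$ on $A$ and $|\cdot|_2\le\norm{\cdot}_b$ on $B$ such that
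$$|V(x,y)|\le V(a,b)\,|x|_1\,|y|_2\qquad (x\in A,\ y\in B).$$
\end{quote}
Here $\norm{\cdot}_a$ and $\norm{\cdot}_b$ are the order unit norms, and $V(a,b)$ is the corresponding norm of $V$. In physical language, all correlations with the system $A$ obey the bounds of B. Tsirelson \cite{Tsi}. The closely related question of which state spaces force correlations to be macroscopically local was raised by P. Janotta, C. Gogolin, J. Barrett and N. Brunner \cite[\S 7]{JGBB}.

Recognizing Jordan algebras among ordered spaces is an old problem. The theorem of M. Koecher and E. Vinberg \cite{Koe,Vin} does it in finite dimension through homogeneity and self-duality; see \cite{BH,BUW} for recent variants. In infinite dimension, J. Bellissard and B. Iochum \cite{BI}, following A. Connes \cite{Con}, used facially homogeneous self-dual cones. E. Alfsen and F. Shultz \cite{AS78} described the state spaces of JB-algebras by axioms on their faces. Iochum and Shultz \cite{IS} proved that the normal state spaces of JBW-algebras are the convex sets which are spectral and elliptic. Recently M. Roelands and S. Tiersma \cite{RT} characterized JB-algebras by the existence of an order anti-automorphism of the open cone which is homogeneous of degree $-1$. Each of these theorems postulates maps of the space, such as automorphisms, compressions or an inversion. We shall construct the necessary maps from the inequality.

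We need two approximation conditions. A dual order unit space $(A,\one)$ with predual $A_*$ will be called \emph{regular} if it satisfies the following.
\begin{enumerate}[(R1)]
\item For all $a\in A^+$ and $\varepsilon>0$ there is $\delta>0$ with
$$[-a-\delta\one,a+\delta\one]\subset[-a,a]+\varepsilon[-\one,\one].$$
\item Every face of $A_*^+$ which annihilates no non-zero element of $A^+$ is norm dense in $A_*^+$.
\end{enumerate}
Every finite dimensional order unit space is regular, so these conditions carry no algebraic information by themselves. Our main result is the following.

\begin{thm}\label{t:intro}
A dual order unit space is a JBW-algebra, with its given order and unit, if and only if it is regular and satisfies the sharp Grothendieck inequality.
\end{thm}

The proof is completed in Theorem \ref{t:main}. The result may be compared with the theorem of I. Namioka and R. Phelps \cite{NP}, by which all positive bilinear forms are limits of mixtures of product forms exactly when the state space is a simplex. When product forms are replaced by Hilbertian factorization, Jordan algebras take the place of simplices. We do not know whether regularity can be omitted (see Remark \ref{r:reg}).

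Subsection \ref{s:basic} fixes the notation, and Subsection \ref{s:reg} shows that JBW-algebras are regular. In Section \ref{s:sharp} we turn the sharp inequality into a three lines theorem and describe our strategy. Compressions are constructed in Section \ref{s:comp}. Sections \ref{s:off} and \ref{s:groups} show that they generate order automorphisms, and the last section builds the product.

Throughout, vector spaces are real.

\subsection{Basic notions and notation}\label{s:basic}

An \emph{order unit space} is an Archimedean ordered vector space $A$ with a distinguished order unit $\one$. Each order unit $a$ defines a norm $\norm{x}_a=\inf\{\lambda>0:\pm x\le\lambda a\}$, and we write $\norm{\cdot}=\norm{\cdot}_{\one}$. The space $A$ is a \emph{dual order unit space} if it is isometrically the dual of a Banach space $A_*\subset A^*$ and its cone $A^+$ is weak$^*$-closed. Elements of $A_*$ are then called \emph{normal}. By the bipolar theorem, the cone $A_*^+$ of positive normal functionals determines the order of $A$ and is weak$^*$-dense in $(A^*)^+$.

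A \emph{face} of a cone is a hereditary convex subcone. For $H\subset A_*^+$ we put
$$H^\perp=\{b\in A^+:\beta(b)=0\text{ for all }\beta\in H\}.$$
For $J\subset A^+$ we define $J^\perp\subset A_*^+$ in the same way.

Two families of seminorms will be used constantly. For $v\in A^*$, $a\in A^+$, $y\in A$ and $\varphi\in (A^*)^+$, set
$$N(v,a)=\sup\{v(x):\pm x\le a\},\qquad M(y,\varphi)=\sup\{\xi(y):\xi\in A^*,\ \pm\xi\le\varphi\}.$$
Both are increasing and positively homogeneous in the second variable. If $a$ is an order unit, the Hahn--Banach theorem gives
\begin{equation}\label{eq:dual}
N(v,a)=\inf\{\gamma(a):\gamma\in A^*,\ \pm v\le\gamma\},\qquad M(y,\varphi)=\inf\{\varphi(b):\pm y\le b\}.
\end{equation}
If $A$ is a dual order unit space and $v\in A_*$, the infimum for $\norm v=N(v,\one)$ may be taken over $\gamma\in A_*$ (see \cite{Ell}). Thus $v$ is a difference of two elements of $A_*^+$ of norm at most $2\norm v$.

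We refer to \cite{AS03,HOS} for JB-algebras. A JBW-algebra is a JB-algebra which is a dual Banach space. A bounded operator $\delta$ on a complete order unit space is an \emph{order derivation} if $\exp(t\delta)$ is positive for every $t\in\R$. We use three known results.
\begin{enumerate}[(F1)]
\item A bounded operator $\delta$ is an order derivation if and only if $\varphi(\delta a)=0$ whenever $a\in A^+$, $\varphi\in(A^*)^+$ and $\varphi(a)=0$. The order derivations form a Lie algebra (see \cite{EHO} and \cite[Chapter 1]{AS01}).
\item Suppose that a complete order unit space carries a Jordan product with identity $\one$, and that $-\one\le x\le\one$ implies $0\le x^2\le\one$. Then it is a JB-algebra with the given norm and order \cite[Theorem 1.11]{AS03}.
\item The functionals attaining their supremum on a given non-empty closed bounded convex subset of a Banach space are norm dense in the dual \cite{BP}.
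\end{enumerate}

\subsection{Regularity of JBW-algebras}\label{s:reg}

In finite dimension (R1) follows from compactness, and (R2) holds because a proper face lies in a supporting hyperplane. For JBW-algebras both conditions are essentially well known, and we include a proof.

\begin{prop}\label{p:reg}
Every JBW-algebra $A$ is regular.
\end{prop}

\begin{proof}
Recall that the maps $U_g:x\mapsto\{g,x,g\}$ are positive. Let $\pm y\le a+\delta\one$, and put $f=(a+\delta\one)^{1/2}$, $g=a^{1/2}$ and $z=U_{f^{-1}}y$. Then $\norm z\le1$ and $U_gz\in[-a,a]$. Moreover $y-U_gz=\{f-g,z,f+g\}$ and $\norm{f-g}\le\sqrt\delta$. This proves (R1).

Let $H$ be a face of $A_*^+$ with $H^\perp=\{0\}$, and suppose that $\psi(y)\le0$ for all $\psi\in H$. By the bipolar theorem it suffices to show that $y\le0$. Fix $\varphi\in H$, with support projection $p$. Positive functionals dominated by $\varphi$ are normal, so the Hahn--Banach theorem yields
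$$\inf\{\varphi(b):b\ge0,\ b\ge y\}=\max\{\psi(y):0\le\psi\le\varphi\}=0.$$
After applying $U_p$ we find positive $b_n\in U_p(A)$ with $U_py\le b_n$ and $\varphi(b_n)\to0$. Let $g_n=(p+b_n)^{-1/2}$, computed in $U_p(A)$. Then
$$U_{g_n}U_py\le p-g_n^2,\qquad (p-g_n)^2\le p-g_n^2\le b_n.$$
Since $\varphi$ is faithful on $U_p(A)$, the bounded sequence $(g_n)$ converges strongly to $p$. Multiplication is jointly strongly continuous on bounded sets, hence $U_py\le0$. The supports of the elements of $H$ increase to $\one$, and therefore $y\le0$.
\end{proof}

\section{The sharp Grothendieck inequality}\label{s:sharp}

One half of Theorem \ref{t:intro} is completed by the following standard observation.

\begin{prop}\label{p:nec}
Every unital JB-algebra satisfies the sharp Grothendieck inequality.
\end{prop}

\begin{proof}
Using the order automorphism $U_{a^{1/2}}$, we may assume that $a=\one$. We may also assume that $V(\one,b)=1$. Put $\varphi=V(\cdot,b)$ and $|x|_1=\varphi(x^2)^{1/2}$. If $\pm y\le b$, then $V(\cdot,y)=\psi_1-\psi_2$ with $\psi_i\ge0$ and $\psi_1+\psi_2=\varphi$. Hence
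$$|V(x,y)|\le\sum_{i=1,2}\psi_i(\one)^{\frac12}\psi_i(x^2)^{\frac12}\le|x|_1 .$$
Take for $|y|_2$ the norm of $V(\cdot,y)$ in the dual of $(A,|\cdot|_1)$.
\end{proof}

We call a function $f:(0,\infty)\to[0,\infty)$ \emph{geometrically convex} if
$$f(\lambda^{1-\theta}\mu^\theta)\le f(\lambda)^{1-\theta}f(\mu)^\theta\qquad(\lambda,\mu>0,\ 0<\theta<1).$$
In this case $\lambda\mapsto\lambda^sf(\lambda^t)$ is geometrically convex for all real $s,t$. Such a function is non-decreasing if it is bounded near $0$, and non-increasing if it is bounded near $\infty$. In particular, it is constant if it is bounded.

The next result is the only place where the converse uses the inequality.

\begin{prop}\label{p:lines}
Let $A$ satisfy the sharp Grothendieck inequality.
\begin{enumerate}[$(a)$]
\item If $v\in A^*$, $p,q\in A^+$ and $p+q$ is an order unit, then $(s,t)\mapsto N(v,e^sp+e^tq)$ is convex on $\R^2$.
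\item If $y\in A$ and $\alpha,\beta\in(A^*)^+$, then $(s,t)\mapsto M(y,e^s\alpha+e^t\beta)$ is convex on $\R^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $a$ be an order unit and let $\varphi\ge0$ satisfy $\varphi(a)=1$. Apply the hypothesis to $B=\lin[-\varphi,\varphi]\subset A^*$, with order unit $\varphi$, and to $V(x,\xi)=\xi(x)$. We obtain linear maps $R$ on $A$ and $S$ on $B$, with values in a Hilbert space, such that
$$\xi(x)=\ip{Rx}{S\xi},\qquad |Rx|\le1\ \text{ if }\pm x\le a,\qquad |S\xi|\le1\ \text{ if }\pm\xi\le\varphi.$$
Since $\ip{Ra}{S\varphi}=1$, the vectors $Ra$ and $S\varphi$ are equal and have norm one.

$(a)$ Put $a=p+q$. Let $\pm y\le a$, $\pm v\le\alpha$ and $\pm v\le\beta$, and set $\varphi=\alpha+\beta$. With $E(s)=1+s+s^2/2$, we claim that
\begin{equation}\label{eq:second}
2v(y)\le\alpha\bigl(E(s)p+E(t)q\bigr)+\beta\bigl(E(-s)p+E(-t)q\bigr).
\end{equation}
By homogeneity we may assume that $\varphi(a)=1$. The functionals $\alpha-\beta\pm2v$ lie in $[-\varphi,\varphi]$, so the parallelogram law gives
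$$|S(\alpha-\beta)|^2+|2Sv|^2\le1.$$
From $|R(p-q)|\le1=|R(p+q)|$ we get $\ip{Rp}{Rq}\ge0$. Hence $w=sp+tq$ satisfies
$$|Rw|^2\le s^2\ip{Rp}{Ra}+t^2\ip{Rq}{Ra}=s^2\varphi(p)+t^2\varphi(q).$$
By the Cauchy--Schwarz inequality,
$$2v(y)-(\alpha-\beta)(w)\le(1+|Rw|^2)^{\frac12}\le\varphi(a)+\tfrac12\bigl(s^2\varphi(p)+t^2\varphi(q)\bigr),$$
which is \eqref{eq:second}.

Denote the function in $(a)$ by $\Phi$. It is continuous, because $\Phi(z+h)\le e^{|h|}\Phi(z)$. We have $E(s)\le(1+|s|^3)e^s$ for $|s|\le1$. Optimizing \eqref{eq:second} over $y$, $\alpha$ and $\beta$ with the help of \eqref{eq:dual}, we obtain
$$2\Phi(z)\le(1+|h|^3)\bigl(\Phi(z+h)+\Phi(z-h)\bigr)\qquad(|h|\le1)$$
for $z=0$. Rescaling $p$ and $q$ gives it for every $z$. So along every line the lower symmetric second derivative of $\Phi$ is everywhere non-negative. By Schwarz's criterion, $\Phi$ is convex.

$(b)$ The argument is symmetric in $R$ and $S$. Take order units $a_1,a_2\ge\pm y$, put $a=a_1+a_2$ and $\varphi=\alpha+\beta$, and let $\pm\xi\le\varphi$. The same computation gives
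$$2\xi(y)\le\bigl(E(s)\alpha+E(t)\beta\bigr)(a_1)+\bigl(E(-s)\alpha+E(-t)\beta\bigr)(a_2),$$
and we conclude as before.
\end{proof}

\begin{cor}\label{c:lines}
Assume conclusions $(a)$ and $(b)$ of Proposition \ref{p:lines}, and keep its notation. Then $\lambda\mapsto N(v,\lambda p+q)$ is geometrically convex. If $\pm v\le\alpha$ and $\pm v\le\beta$, then
\begin{equation}\label{eq:I}
N(v,p+q)\le\bigl(\alpha(p)\beta(p)\bigr)^{\frac12}+\bigl(\alpha(q)\beta(q)\bigr)^{\frac12}.
\end{equation}
If $\pm y\le a$, $\pm y\le b$ and $0<\theta<1$, then for all $\alpha,\beta\in(A^*)^+$,
\begin{equation}\label{eq:II}
M(y,\alpha+\beta)\le\alpha(a)^{1-\theta}\alpha(b)^\theta+\beta(a)^{1-\theta}\beta(b)^\theta .
\end{equation}
\end{cor}

\begin{proof}
We use the formula
$$X^{1-\theta}Y^\theta=\inf_{s\in\R}\bigl((1-\theta)e^{-\theta s}X+\theta e^{(1-\theta)s}Y\bigr).$$
Let $\Phi$ be either of the two convex functions. Since $\Phi(z+(s,s))=e^s\Phi(z)$, the formula shows that $\Phi$ is logarithmically convex. For the two inequalities, start from $\Phi(0)\le(1-\theta)\Phi(-\theta z)+\theta\Phi((1-\theta)z)$. Estimate the two terms by \eqref{eq:dual}, using one of the given upper bounds for each, and minimize over $z\in\R^2$.
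\end{proof}

Our strategy is to rebuild the Peirce decomposition. A projection $p$ of a JBW-algebra, with complement $q$, splits the algebra into two corners and an off-diagonal part. The function $\lambda\mapsto N(v,\lambda p+q)$ is proportional to $\lambda$ for normal functionals living on the first corner, constant for those on the second, and proportional to $\sqrt\lambda$ for the off-diagonal ones. The corners will come from \eqref{eq:II}. The main difficulty is that geometric convexity permits every exponent between $0$ and $1$. We single out $\frac12$ by moving the order unit to a point where a certain concave function has bounded second difference quotients.

\smallskip
\emph{From now until the end of the proof of Theorem \ref{t:main}, $A$ is a regular dual order unit space satisfying conclusions $(a)$ and $(b)$ of Proposition \ref{p:lines}.}

\section{Shorted elements and compressions}\label{s:comp}

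In the first two lemmata $H$ is a subset of $A_*^+$ and $J=H^\perp$. We begin with an analogue of the shorted operator of M. Krein, W. Anderson and G. Trapp (see \cite{AT}).

\begin{lemma}\label{l:short}
For each $c\in A^+$ the set $\{w\in\lin J:w\le c\}$ has a greatest element $c_J$, and $c_J\in J$.
\end{lemma}

\begin{proof}
We first show that this set is upward directed. Let $w_1,w_2$ belong to it. Put $m=\frac12(w_1+w_2)$, $y=\frac12(w_1-w_2)$ and $d=c-m$. Then $\pm y\le d$, and $\pm y\le j$ for some $j\in J$.

Let $0<\varepsilon<1$. By \eqref{eq:II} with $\theta=\varepsilon$ and the arithmetic--geometric mean inequality, there is $C_\varepsilon>0$ such that
$$M(y,\alpha+\beta)\le\alpha(d_1)+\beta(d_2),\qquad\text{where } d_1=d+\varepsilon j,\quad d_2=\varepsilon d+C_\varepsilon j,$$
for all $\alpha,\beta\in(A^*)^+$. It follows that there is $b_\varepsilon\ge\pm y$ with $b_\varepsilon\le d_i+\varepsilon\one$ for $i=1,2$. Indeed, otherwise we could separate the convex set $\{(b-d_1,b-d_2):b\ge\pm y\}$ from $\{(x_1,x_2):x_1,x_2\le\varepsilon\one\}$, which has interior points. This would give positive $\alpha,\beta$, not both zero, with
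$$M(y,\alpha+\beta)\ge\alpha(d_1)+\beta(d_2)+\varepsilon(\alpha+\beta)(\one).$$

The elements $b_\varepsilon$ are uniformly bounded. Let $b$ be a weak$^*$-cluster point as $\varepsilon\to0$. Then $\pm y\le b\le d$. For $\beta\in H$ we have $\beta(b_\varepsilon)\le\varepsilon\beta(d+\one)$, so $b\in J$. Thus $m+b\in\lin J$ and $w_1,w_2\le m+b\le c$.

Positive elements of $\lin J$ belong to $J$. Hence $\{w\in J:w\le c\}$ is directed and cofinal in our set. Being weak$^*$-compact, it has a greatest element.
\end{proof}

The map $c\mapsto c_J$ is increasing, positively homogeneous and concave on $A^+$. It satisfies $(c+w)_J=c_J+w$ whenever $w\in\lin J$ and $c+w\ge0$. If $\one\le c,c'\le C\one$, then $c'\le(1+\norm{c-c'})c$, and symmetrically. Therefore
\begin{equation}\label{eq:Lip}
\pm(c'_J-c_J)\le C\norm{c-c'}\,\one_J .
\end{equation}

\begin{lemma}\label{l:ext}
Let $c$ be an order unit and $\psi\in A_*^+$. There is a unique $\varphi\in A_*^+$ which agrees with $\psi$ on $J$ and satisfies $\varphi(c-c_J)=0$.
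\end{lemma}

\begin{proof}
Put $r=c_J$ and $r'=c-r$. The concave function $x\mapsto\psi(x_J)$ on $A^+$ is continuous at $c$, so it has a supergradient $\tilde\varphi\in A^*$ there. By homogeneity, $\tilde\varphi(c)=\psi(r)$ and $\tilde\varphi(x)\ge\psi(x_J)\ge0$ for $x\in A^+$. For $j\in J$ and small real $t$ we have $(c+tj)_J=r+tj$. Hence $\tilde\varphi=\psi$ on $J$, and so $\tilde\varphi(r')=0$.

Choose a net $(\varphi_i)$ in $A_*^+$ converging weak$^*$ to $\tilde\varphi$. The dual of the seminormed space $(A_*,N(\cdot,r))$ is $\lin[-r,r]\subset\lin J$. So $\varphi_i-\psi$ is weakly null in this space. Mazur's theorem provides a sequence $(\varphi_n)$ in $A_*^+$ with
$$N(\varphi_n-\psi,r)\to0,\qquad\varphi_n(r')\to0.$$
In particular $(\varphi_n)$ is bounded. We show that it is a Cauchy sequence.

By (R1) there is $\Lambda>1$ such that $N(u,r+r'/\Lambda)\le N(u,r)+\frac12N(u,c)$ for all $u\in A_*$. Suppose that $\pm u\le\rho$, where $\rho(r)\le C$ and $\rho(r')\le\delta$ for some $\delta\in(0,1)$. The geometrically convex function $\lambda\mapsto N(u,r+r'/\lambda)$ is at most $C+1$ at $\lambda=\delta$. Consequently
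\begin{equation}\label{eq:Cauchy}
N(u,c)\le(C+1)^\tau\Bigl(N(u,r)+\tfrac12N(u,c)\Bigr)^{1-\tau},\qquad\tau=\frac{\log\Lambda}{\log(\Lambda/\delta)}.
\end{equation}
Apply this to $u=\varphi_n-\varphi_m$ and $\rho=\varphi_n+\varphi_m$. As $n,m\to\infty$ we can let $\delta\to0$, so that $\tau\to0$. Thus $L=\limsup_{n,m}N(\varphi_n-\varphi_m,c)$ satisfies $L\le L/2$, and $L=0$. The limit of $(\varphi_n)$ is the required functional. Uniqueness follows by applying \eqref{eq:Cauchy} to the difference of two solutions and letting $\delta\to0$.
\end{proof}

Given $H\subset A_*^+$ and $J=H^\perp$, put $p=\one_J$ and $q=\one-p$. We call $(p,q)$ the \emph{splitting} determined by $H$, and we write
$$F=\{q\}^\perp,\qquad G=\{p\}^\perp,\qquad K=F^\perp.$$
The projections $P$ and $Q$ below play the role of the complementary compressions of Alfsen and Shultz \cite{AS03}.

\begin{prop}\label{p:comp}
With this notation the following assertions hold.
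\begin{enumerate}[$(a)$]
\item $G=H^{\perp\perp}$, $J=G^\perp$ and $q=\one_K$. In particular, $(q,p)$ is the splitting determined by $F$.
\item There are weak$^*$-continuous positive projections $P$ and $Q$ of $A$ onto $\lin J$ and $\lin K$ with $P\one=p$, $Q\one=q$ and $PQ=QP=0$. Their preadjoints $P_*$ and $Q_*$ map $A_*^+$ onto $F$ and $G$, respectively.
\item If $H$ is a face, then $H$ is norm dense in $H^{\perp\perp}$. The face generated by $F\cup G$ is norm dense in $A_*^+$.
\end{enumerate}
\end{prop}

\begin{proof}
Every $b\in J$ satisfies $b\le\norm b\,p$. Hence $G=J^\perp=H^{\perp\perp}$ and $G^\perp=J$.

For $\psi\in A_*^+$ let $P_*\psi$ be the unique element of $F$ agreeing with $\psi$ on $J$ (Lemma \ref{l:ext}). By uniqueness, $P_*$ is additive, positively homogeneous and equal to the identity on $F$. Also $(P_*\psi)(\one)=\psi(p)$. So $P_*$ extends to a bounded positive projection on $A_*$. Its adjoint $P$ fixes $J$ and maps $\one$ to $p$. By positivity, the range of $P$ is $\lin J$.

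If $b\in J\cap K$, then $\psi(b)=(P_*\psi)(b)=0$ for all $\psi\in A_*^+$. Thus $J\cap K=\{0\}$. Since $q\in K$, we have $0\le\one_K-q\le p$, so $\one_K-q\in J\cap K$. This proves $(a)$. Now $Q$ is obtained in the same way from $(q,p)$. As $Pq=Qp=0$, positivity gives $PQ=QP=0$.

Let $H$ be a face. Since $(F\cup H)^\perp=K\cap J=\{0\}$, condition (R2) shows that
$$\{\psi\in A_*^+:\psi\le\alpha+\beta\text{ for some }\alpha\in F,\ \beta\in H\}$$
is dense in $A_*^+$. The projection $Q_*$ maps this set into $H$, so $H$ is dense in $G$. The last assertion is the case $H=G$.
\end{proof}

Note that $p$ determines $F$, $G$, $J$, $K$, $P$ and $Q$. Let $\Sy$ be the set of all elements $p-q$, where $(p,q)$ is a splitting. Then $\one\in\Sy$ and $\Sy=-\Sy$.

\begin{lemma}\label{l:norming}
The set $\conv\Sy$ is weak$^*$-dense in the unit ball of $A$.
\end{lemma}

\begin{proof}
It suffices to show that each $v\in A_*$ attains its norm on $\Sy$. Choose $p_0,q_0\ge0$ with $p_0+q_0=\one$ and $v(p_0-q_0)=\norm v$. Choose also $\gamma_n\in A_*$ with $\pm v\le\gamma_n$ and $\gamma_n(\one)\to\norm v$. The positive functionals $\alpha_n=\frac12(\gamma_n+v)$ and $\beta_n=\frac12(\gamma_n-v)$ satisfy $\alpha_n(q_0)+\beta_n(p_0)\to0$.

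For $u=\alpha_n-\alpha_m=\beta_n-\beta_m$ we have $\pm u\le\alpha_n+\alpha_m$ and $\pm u\le\beta_n+\beta_m$. So \eqref{eq:I} shows that both sequences converge in norm. Their limits satisfy $v=\alpha-\beta$ and $\alpha(q_0)=\beta(p_0)=0$. Let $(p,q)$ be the splitting determined by $\{\beta\}$. Then $p_0\le p$, hence $\alpha(q)=\beta(p)=0$. Therefore $v(p-q)=(\alpha+\beta)(\one)=\norm v$.
\end{proof}

\section{Off-diagonal functionals}\label{s:off}

In this section and the next one we fix a splitting $(p,q)$ and keep the notation of Proposition \ref{p:comp}. We call $y\in A$ \emph{off-diagonal} if $Py=Qy=0$, and $v\in A_*$ \emph{off-diagonal} if $P_*v=Q_*v=0$. The following lemma is the key to the exponent $\frac12$.

\begin{lemma}\label{l:flat}
Suppose that $y_n\to y$ in norm and
$$\pm y_n\le\varepsilon_n\bigl(\Lambda_np+\Lambda_n^{-1}q\bigr),$$
where $\varepsilon_n\to0$ and $\Lambda_n\to\infty$. Then $y=Py$.
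\end{lemma}

\begin{proof}
After scaling and passing to a subsequence, we may assume that $\norm y\le1$, $\norm{y_n-y}\le4^{-n}$ and $\Lambda_n\ge2$ for $n\ge1$. Fix $\alpha\in F$. Below, $C$ denotes constants independent of $n$.

We first choose a convenient order unit. The function $k(c)=\alpha(c_J)$ is concave, and by \eqref{eq:Lip} it is Lipschitz on $[\one,11\cdot\one]$. Its second difference
$$\Delta(c,z)=2k(c)-k(c+z)-k(c-z)$$
is non-negative and convex in $z$. Let $t_0,t_1,\dots$ be independent random variables, uniformly distributed in $[-1,1]$, and put
$$c(t)=6\cdot\one+t_0y+\sum_{n\ge1}t_n2^n(y_n-y).$$
Then $4\cdot\one\le c(t)\le8\cdot\one$. For an $L$-Lipschitz function $g$ on $[-2,2]$ and $0<h\le1$, cancellation gives
$$\int_{-1}^1\bigl(2g(s)-g(s+h)-g(s-h)\bigr)\,ds\le2Lh^2.$$
By convexity in $z$,
$$2\Delta(c(t),y_n/\Lambda_n)\le\Delta(c(t),2y/\Lambda_n)+\Delta(c(t),2(y_n-y)/\Lambda_n).$$
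The terms on the right are second differences in $t_0$ and in $t_n$, with steps at most $2/\Lambda_n$. Hence the expectation of $\Lambda_n^2\Delta(c(t),y_n/\Lambda_n)$ is bounded in $n$. By Fatou's lemma there is an order unit $c=c(t)$ such that, along a subsequence,
\begin{equation}\label{eq:generic}
\Delta(c,y_n/\Lambda_n)\le C\Lambda_n^{-2}.
\end{equation}

Lemma \ref{l:ext} gives $\varphi\in A_*^+$ with $\varphi=\alpha$ on $J$ and $\varphi(c)=k(c)$. Put
$$c_n^\pm=c\pm y_n/\Lambda_n,\qquad d_n^\pm=c_n^\pm-(c_n^\pm)_J\ge0,$$
$$z_n=\tfrac12\Lambda_n(d_n^+-d_n^-),\qquad d_n=\tfrac12\Lambda_n(d_n^++d_n^-).$$
By \eqref{eq:Lip}, $z_n=y_n+w_n$ with $\pm w_n\le Cp$. So $\pm z_n$ has the two upper bounds $d_n$ and
$$b_n=(\varepsilon_n\Lambda_n+C)p+\varepsilon_n\Lambda_n^{-1}q.$$
Let $\beta\in G$. Using \eqref{eq:generic} and $\beta|_J=0$, we find
$$\varphi(d_n)=\tfrac12\Lambda_n\Delta(c,y_n/\Lambda_n)\le C\Lambda_n^{-1},\qquad\beta(d_n)=\Lambda_n\beta(c),$$
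$$\varphi(b_n)\le C(\varepsilon_n\Lambda_n+1),\qquad\beta(b_n)=\varepsilon_n\Lambda_n^{-1}\beta(\one).$$
Both $\varphi(d_n)\varphi(b_n)$ and $\beta(d_n)\beta(b_n)$ tend to zero. Therefore $M(z_n,\varphi+\beta)\to0$, by \eqref{eq:II} with $\theta=\frac12$.

Let $w\in\lin J$ be a weak$^*$-cluster point of $(w_n)$. We have shown that $y+w$ is annihilated by the face $H'$ of $A_*^+$ generated by $\{\varphi\}\cup G$. By Proposition \ref{p:comp}$(c)$, it is annihilated by $(H')^{\perp\perp}$. If $b\in(H')^\perp$, then $b\in G^\perp=J$, so $\alpha(b)=\varphi(b)=0$. Thus the face $(H')^{\perp\perp}$ contains both $\alpha$ and $G$.

Now let $\psi\in A_*^+$ satisfy $\psi\le\alpha+\beta$ with $\beta\in G$. Then $P_*\psi\le\alpha$, so $\psi$ and $P_*\psi$ both annihilate $y+w$. Since $Pw=w$, we get $\psi(y-Py)=0$. This conclusion no longer involves $w$, and $\alpha\in F$ was arbitrary. So $y-Py$ is annihilated by the face generated by $F\cup G$, which is dense in $A_*^+$.
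\end{proof}

\begin{prop}\label{p:half}
\begin{enumerate}[$(a)$]
\item Let $v\in A_*$ be off-diagonal. If $a\in J$, $b\in K$ and $a+b$ is an order unit, then $N(v,\lambda a+\lambda^{-1}b)$ does not depend on $\lambda>0$.
\item If $y\in A$ is off-diagonal, then $\pm y\le2\norm y(\lambda p+\lambda^{-1}q)$ for all $\lambda>0$.
\end{enumerate}
\end{prop}

\begin{proof}
$(a)$ Write $a_\lambda=\lambda p+\lambda^{-1}q$ and consider the subspace
$$Y=\{u\in A^*:\textstyle\sup_{\lambda\ge1}N(u,a_\lambda)<\infty\}.$$
By geometric convexity, the weak$^*$-compact sets
$$D_n=\{u\in A^*:\norm u\le1,\ N(u,a_n)\le1\}$$
decrease, and their intersection is the unit ball of $Y$. By the Krein--\v Smulian theorem, $Y$ is weak$^*$-closed.

Let $y\in A$ be annihilated by $Y$. By compactness,
$$\varepsilon_n=\tfrac1n+\max\{u(y):u\in D_n\}$$
tends to zero. Since $D_n$ is the polar of $[-\one,\one]\cup[-a_n,a_n]$, the element $y/\varepsilon_n$ lies in the norm closed convex hull of this union. So there is $y_n$ with $\pm y_n\le\varepsilon_na_n$ and $\norm{y-y_n}\le2\varepsilon_n$. Lemma \ref{l:flat} yields $y=Py$, and hence $v(y)=0$. As $Y$ is weak$^*$-closed, we conclude that $v\in Y$.

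Exchanging $p$ and $q$, we see that $N(v,a_\lambda)$ is bounded on $(0,\infty)$. Since $a\le\norm a\,p$ and $b\le\norm b\,q$, the geometrically convex function in $(a)$ is bounded. It is therefore constant.

$(b)$ Let $\psi\in A_*^+$. The functional $v=\psi-P_*\psi-Q_*\psi$ is off-diagonal, and $\pm v\le\psi+P_*\psi+Q_*\psi$. By $(a)$ and \eqref{eq:dual},
$$|\psi(y)|=|v(y)|\le\norm y\,N(v,a_1)=\norm y\,N(v,a_\lambda)\le2\norm y\,\psi(a_\lambda).\qedhere$$
\end{proof}

\section{One-parameter groups of order automorphisms}\label{s:groups}

Proposition \ref{p:half} concerns symmetric order intervals. To pass to the cone itself we need the analogue of the determinant condition for a positive $2\times2$ matrix, with its exact constant.

\begin{lemma}\label{l:det}
Let $\psi\in A_*^+$, and put $\alpha=P_*\psi$, $\beta=Q_*\psi$ and $v=\psi-\alpha-\beta$. If $a\in J$, $b\in K$ and $a+b$ is an order unit, then
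$$N(v,a+b)^2\le4\,\alpha(a)\,\beta(b).$$
\end{lemma}

\begin{proof}
Let $D=\{d\in A^+:Pd=a\}$ and define
$$h(t)=\sup\{-(\beta+tv)(d):d\in D\}\qquad(0\le t\le1).$$
The choice $d=a$ shows that $h\ge0$. For $d\in D$ we have
$$-(\beta+tv)(d)\le t(\alpha-\psi)(d)\le t\alpha(a).$$
Thus $0\le h(t)\le t\alpha(a)$. We shall prove that
\begin{equation}\label{eq:curv}
\varepsilon^2N(v,a+b)^2\le2\beta(b)\bigl(h(t+\varepsilon)+h(t-\varepsilon)-2h(t)\bigr)
\end{equation}
whenever $\varepsilon>0$ and $t\pm\varepsilon\in[0,1]$. This suffices. Indeed, take $\varepsilon=1/n$ and sum twice, using $h(1/n)\ge h(0)=0$. We obtain
$$\frac{n-1}{2n}\,N(v,a+b)^2\le2\beta(b)h(1)\le2\beta(b)\alpha(a),$$
and we let $n\to\infty$.

For $s\in[0,1]$, the point $(\beta+sv,h(s))$ lies in the closure of the cone
$$\{(\psi'-\rho,\kappa):\psi'\in A_*^+,\ \rho\in\lin F,\ \kappa\ge\rho(a)\}\subset A_*\times\R.$$
To see this, let $(d,\mu)\in A\times\R$ be non-negative on the cone. Then $d\ge0$, $\mu\ge0$ and $Pd=\mu a$. If $\mu>0$, the definition of $h$ gives $(\beta+sv)(d)+\mu h(s)\ge0$. If $\mu=0$, then $d\in K$, so $v(d)=0$ and the same inequality holds. The bipolar theorem now applies.

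Hence there are $\psi_n^\pm\in A_*^+$ and $\rho_n^\pm\in\lin F$ with
\begin{equation}\label{eq:approx}
\psi_n^\pm-\rho_n^\pm\to\beta+(t\pm\varepsilon)v\ \text{ in norm},\qquad\limsup_n\rho_n^\pm(a)\le h(t\pm\varepsilon).
\end{equation}
The functional $Q_*(\psi_n^+-\psi_n^-)$ tends to zero, so it is a difference of two elements of $G$ which tend to zero. Adding these to $\psi_n^\mp$, we may assume that $Q_*\psi_n^+=Q_*\psi_n^-$. Put
$$u_n=\frac{\psi_n^+-\psi_n^-}{2\varepsilon},\qquad\gamma_n=\frac{\psi_n^++\psi_n^-}{2\varepsilon},\qquad v_n=u_n-P_*u_n.$$
Then $\pm u_n\le\gamma_n$, the functionals $v_n$ are off-diagonal, and $v_n\to v$.

Fix $d\in D$. The element $d-a-Qd$ is off-diagonal, and $a$, $b$ dominate positive multiples of $p$, $q$, respectively. By Proposition \ref{p:half}$(b)$, for each $\eta>0$ there is $C_\eta$ with
$$\pm(d-a)\le\eta a+C_\eta b.$$
In particular $d+b$ is an order unit. Moreover, for small $\lambda$ the element $\lambda d+\lambda^{-1}b$ lies between $(1-\eta)(\lambda a+\lambda^{-1}b)$ and $(1+\eta)(\lambda a+\lambda^{-1}b)$. We also have $N(P_*u_n,\lambda a+\lambda^{-1}b)\le\lambda\gamma_n(a)$. So Proposition \ref{p:half}$(a)$ gives, for each $n$,
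$$\lim_{\lambda\to0}N(u_n,\lambda d+\lambda^{-1}b)=N(v_n,a+b).$$
A geometrically convex function which is bounded near $0$ is non-decreasing. Consequently $N(v_n,a+b)\le\lambda\gamma_n(d)+\lambda^{-1}\gamma_n(b)$ for \emph{all} $\lambda>0$, that is,
$$N(v_n,a+b)^2\le4\gamma_n(d)\gamma_n(b).$$
Since $\rho_n^\pm(b)=0$ and $\rho_n^\pm(d)=\rho_n^\pm(a)$, it follows from \eqref{eq:approx} that $\varepsilon\gamma_n(b)\to\beta(b)$ and
$$\limsup_n2\varepsilon\gamma_n(d)\le h(t+\varepsilon)+h(t-\varepsilon)+2(\beta+tv)(d).$$
Letting $n\to\infty$ and then taking the infimum over $d\in D$, we get \eqref{eq:curv}.
\end{proof}

\begin{prop}\label{p:boost}
For all $\sigma,\tau\in\R$ the operator $\sigma^2P+\sigma\tau(I-P-Q)+\tau^2Q$ is positive.
\end{prop}

\begin{proof}
By continuity it is enough to treat $\sigma\tau\ne0$ and to test positivity on an order unit $x$. Then $d=Px+Qx$ is an order unit, $y=d-x$ is off-diagonal, and $y\le d$. We have to prove that
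\begin{equation}\label{eq:boost}
\pm y\le\lambda Pd+\lambda^{-1}Qd\qquad(\lambda>0).
\end{equation}

Let $d'\in J+K$ satisfy $-y\le d'$; for example, $d'=\norm y\one$. Write $\frac12(d+d')=a+b$ with $a\in J$ and $b\in K$. The element $y'=y+\frac12(d'-d)$ satisfies $\pm y'\le a+b$. For $\psi\in A_*^+$, Lemma \ref{l:det} gives, in its notation,
$$|\psi(y)|=|v(y')|\le2\bigl(\alpha(a)\beta(b)\bigr)^{\frac12}\le\psi(\lambda a+\lambda^{-1}b).$$
Thus
$$\pm y\le(\lambda P+\lambda^{-1}Q)\,\tfrac12(d+d')\qquad(\lambda>0).$$
The case $\lambda=1$ shows that $d'$ may be replaced by $\frac12(d+d')$. Iterating this replacement makes $d'$ converge to $d$, and \eqref{eq:boost} follows.
\end{proof}

Let $\D$ be the set of all linear contractions $\delta$ on $A$ such that
\begin{equation}\label{eq:D}
a+2t\,\delta a+t^2\one\ge0\qquad(0\le a\le\one,\ t\in\R).
\end{equation}
This set is convex, and it is compact for pointwise weak$^*$-convergence. By (F1) it consists of order derivations. For $s=p-q\in\Sy$ we put $T_s=P-Q$. This operator is weak$^*$-continuous, and $T_s\one=s$.

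\begin{cor}\label{c:T}
$T_s\in\D$ for every $s\in\Sy$.
\end{cor}

\begin{proof}
If $\pm x\le\one$, then $\pm T_sx\le p+q$, so $T_s$ is a contraction. Apply Proposition \ref{p:boost} with $(\sigma,\tau)=(1,-1)$ and with $(\sigma,\tau)=(1+t,1-t)$. It shows that the unital operator $U=2(P+Q)-I$ and the operators $I+2tT_s+t^2U$ are positive. This implies \eqref{eq:D}.
\end{proof}

\section{Proof of the characterization of JBW-algebras}

The operator $T_s$ will be multiplication by $s$. Commutativity comes from the next lemma, whose argument is taken from the theory of elliptic convex sets (see \cite{IS} and \cite[Chapter 9]{AS03}).

\begin{lemma}\label{l:comm}
$T_ss'=T_{s'}s$ for all $s,s'\in\Sy$.
\end{lemma}

\begin{proof}
Write $T=T_s=P-Q$ and $T'=T_{s'}$, and let $\delta=[T,T']$. Since $F$ annihilates $K$, (F1) gives $PT'Q=0$. Likewise $QT'P=0$. Expanding, we get $(P+Q)\delta(P+Q)=0$. Hence $(P+Q)\delta\one=0$, and so $T\delta\one=0$. By symmetry $T'\delta\one=0$, and therefore $\delta^2\one=0$. As $\delta$ is an order derivation, $\one+t\delta\one=\exp(t\delta)\one\ge0$ for all real $t$. Thus $\delta\one=0$, which is the assertion.
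\end{proof}

No spectral theorem is available yet, so we do not know that $\lin\Sy$ is norm dense. The following lemma takes its place. It does not assume weak$^*$-continuity.

\begin{lemma}\label{l:unique}
An order derivation $\delta$ which vanishes on $\Sy$ is zero.
\end{lemma}

\begin{proof}
Fix a splitting $(p,q)$. The positive operators $\exp(t\delta)$ fix $p$ and $q$. If $y$ is off-diagonal, Proposition \ref{p:half}$(b)$ gives $\pm\exp(t\delta)y\le2\norm y(\lambda p+\lambda^{-1}q)$ for all $\lambda>0$. Applying $P$ and $Q$, we see that $\exp(t\delta)y$ is off-diagonal. Hence so is $\delta y$.

Suppose that $x\in A$ attains its maximum $m$ over the states belonging to $G$ at some $\beta$. We claim that $\beta(\delta x)=0$. The element $mq-Qx$ is positive and annihilated by $\beta$, so (F1) gives $\beta(\delta Qx)=0$. Since $\beta$ annihilates $J$, (F1) also gives $\beta(\delta Px)=0$. Finally, $\delta(x-Px-Qx)$ is off-diagonal, so $\beta$ annihilates it too. This proves the claim.

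If $\delta\ne0$, there is $x$ such that $\delta x$ exceeds $2$ at some normal state. By (F3) there is $x'$ with $\norm{x'-\delta x}<\frac12$ which attains its maximum $m'>\frac32$ on the normal states. Consider the splitting determined by $H=\{m'\one-x'\}^\perp$. Here $G=H^{\perp\perp}=H\ne\{0\}$, and $\beta(\delta x)>1$ for every state $\beta\in G$. By (F3) again, there are elements $x''$ arbitrarily close to $x$ which attain their maximum on the states in $G$. For a maximizing state $\beta$ the claim gives $\beta(\delta x'')=0$. This is impossible when $\norm\delta\norm{x-x''}<1$.
\end{proof}

\begin{prop}\label{p:product}
For each $x\in A$ there is a unique order derivation $L_x$ with $L_xs=T_sx$ for all $s\in\Sy$. The product $x\circ y=L_xy$ is bilinear, commutative and separately weak$^*$-continuous. It has identity $\one$ and satisfies $\norm{x\circ y}\le\norm x\norm y$. Each commutator $[L_x,L_y]$ is a derivation of this product and generates a group of isometries.
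\end{prop}

\begin{proof}
Uniqueness is Lemma \ref{l:unique}. Let $\norm x\le1$. By Lemma \ref{l:norming}, $x$ is the weak$^*$-limit of a net $(x_i)$ in $\conv\Sy$. The corresponding convex combinations $\delta_i\in\D$ of the operators $T_{s'}$ satisfy $\delta_is=T_sx_i$, by Lemma \ref{l:comm}. Any cluster point of $(\delta_i)$ in $\D$ serves as $L_x$.

By uniqueness, $x\mapsto L_x$ extends linearly to $A$, with $L_s=T_s$ and $L_{\one}=I$. Also $\norm{L_x}\le\norm x$. Uniqueness and the compactness of $\D$ show that $R_y:x\mapsto L_xy$ is weak$^*$-continuous on the unit ball, and hence on $A$.

Let $\norm y\le1$. The contractions $R_y$ and $L_y$ agree on $\Sy$. So $R_y$ satisfies \eqref{eq:D} for $a\in\frac12(\one+\conv\Sy)$, and by weak$^*$-continuity for all $a\in[0,\one]$. Thus $R_y\in\D$, and Lemma \ref{l:unique} gives $R_y=L_y$. This proves commutativity and separate weak$^*$-continuity.

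The order derivation $\delta=[L_x,L_y]$ is weak$^*$-continuous and annihilates $\one$. So $g=\exp(t\delta)$ is a unital order automorphism, hence an isometry, and it is a weak$^*$-homeomorphism. It therefore permutes the splittings, and $gT_sg^{-1}=T_{gs}$. By uniqueness, $gL_zg^{-1}=L_{gz}$ for all $z\in A$. Differentiating at $t=0$ shows that $\delta$ is a derivation.
\end{proof}

We can now prove Theorem \ref{t:intro}, in a slightly fuller form.

\begin{thm}\label{t:main}
For a dual order unit space $A$ the following are equivalent.
\begin{enumerate}[$(i)$]
\item $A$ is a JBW-algebra with its given order and unit.
\item $A$ is regular and satisfies the sharp Grothendieck inequality.
\item $A$ is regular and satisfies conclusions $(a)$ and $(b)$ of Proposition \ref{p:lines}.
\end{enumerate}
\end{thm}

\begin{proof}
The predual of a JBW-algebra is unique, so $(i)\Rightarrow(ii)$ follows from Propositions \ref{p:reg} and \ref{p:nec}. The implication $(ii)\Rightarrow(iii)$ is Proposition \ref{p:lines}. Assume $(iii)$, and equip $A$ with the product of Proposition \ref{p:product}.

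The Jordan identity follows by a classical computation for algebras in which the commutators $[L_x,L_y]$ are derivations (cf. \cite{Osb}). Put $x^3=x\circ x^2$ and $\delta_x=[L_x,L_{x^2}]$, and consider the polynomial
$$f(x)=\delta_xx=x\circ x^3-x^2\circ x^2.$$
Its derivative is
$$f'(x)w=w\circ x^3+x\circ(w\circ x^2)+2x\circ(x\circ(x\circ w))-4x^2\circ(x\circ w).$$
Applying the derivation $[L_x,L_w]$ to $x^2$ gives
$$w\circ x^3+2x\circ(x\circ(x\circ w))=3x\circ(w\circ x^2).$$
Hence $f'(x)=4\delta_x$. Since $\delta_x$ is a derivation,
$$\delta_x^2x=\delta_xf(x)=f'(x)\delta_xx=4\delta_x^2x,$$
so $\delta_x^2x=0$. Then $\exp(t\delta_x)x=x+t\delta_xx$ is bounded in $t$, which forces $f(x)=0$. As this holds for all $x$, we get $\delta_x=\frac14f'(x)=0$. This is the Jordan identity.

Let $\norm x\le1$. Then $\norm{x^2}\le1$, so $x^2\le\one$. By (F2) it remains to prove that $x^2\ge0$. Jordan algebras are power associative, so $\one$ and $x$ generate an associative commutative real Banach algebra $B$. For $y\in B$ we have $\exp y=\exp(L_y)\one\ge0$.

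Let $\chi:B\to\mathbb C$ be a character. If $a\in B$ is positive, then $\bigl|\norm a-\chi(a)\bigr|\le\bigl\|\norm a\one-a\bigr\|\le\norm a$, whence $\operatorname{Re}\chi(a)\ge0$. In particular $\operatorname{Re}e^{t\chi(x)}\ge0$ for all real $t$, so $\chi(x)$ is real. For $\varepsilon>0$ the spectrum of $x^2+\varepsilon\one$ is therefore contained in $(0,\infty)$. This element has a logarithm in $B$, so it is positive. Letting $\varepsilon\to0$ finishes the proof.
\end{proof}

The theorem also describes order unit spaces which are not dual spaces.

\begin{cor}\label{c:bidual}
Let $A$ be any order unit space. Then $A^{**}$ is a JBW-algebra if and only if $A$ satisfies the sharp Grothendieck inequality and $A^{**}$ is regular.
\end{cor}

\begin{proof}
We check that $A$ satisfies the inequality if and only if $A^{**}$ does. Hilbertian factorization is determined by finite subsets of the unit balls \cite{LP}. So the inequality is equivalent to the following statement: whenever $\pm x_i\le a$ in $A$ and $\pm\xi_j\le\varphi$ in $A^*$ for $1\le i,j\le n$, there are Hilbert space vectors $h_i,k_j$ of norm at most $\varphi(a)^{1/2}$ with $\xi_j(x_i)=\ip{h_i}{k_j}$. This is a closed condition on the numbers $\xi_j(x_i)$ and $\varphi(a)$. It clearly passes from $A^{**}$ to $A$.

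For $X=A$ or $X=A^*$, let $\Gamma(X)=\{(x_1,\dots,x_n,a)\in X^{n+1}:\pm x_i\le a\text{ for all }i\}$. Consider the cone of those $(u_1,\dots,u_n,\gamma)\in(X^*)^{n+1}$ for which there are $\gamma_i\ge\pm u_i$ with $\sum\gamma_i\le\gamma$. It is weak$^*$-closed by the Krein--\v Smulian theorem. Its dual cones in $X^{n+1}$ and $(X^{**})^{n+1}$ are $\Gamma(X)$ and $\Gamma(X^{**})$. By the bipolar theorem, $\Gamma(X)$ is weak$^*$-dense in $\Gamma(X^{**})$. Using this first for $X=A^*$ and then for $X=A$ transfers the condition from $A$ to $A^{**}$.
\end{proof}

\begin{remark}\label{r:reg}
Condition (R1) was used only in Lemma \ref{l:ext}, and (R2) only in Proposition \ref{p:comp}$(c)$. Both are necessary by Proposition \ref{p:reg}. We have not been able to decide whether they follow from the sharp Grothendieck inequality. In finite dimension the question does not arise, and the inequality alone characterizes the symmetric cones. The freedom to change the order unit was used throughout the proof.
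\end{remark}

\begin{remark}
The complexifications of JBW-algebras are the JBW$^*$-algebras, that is, the JBW$^*$-triples with a distinguished unitary element (see \cite{Wri,HKPP}). Under the conditions of Theorem \ref{t:main}, the tube over the open cone of $A$ is therefore biholomorphic to a bounded symmetric domain \cite{BKU}. Our argument depends on the order. It leaves open whether JBW$^*$-triples without a unitary element admit a comparable characterization.
\end{remark}

\end{document}
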